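\documentclass[reqno]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}[1]{\mathbf{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the circuit diameter bound for dual transportation polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Borgwardt, Finhold and Hemmecke proved that a dual transportation polyhedron on a connected bipartite graph with $M{+}N$ nodes has circuit diameter at most $M{+}N{-}2$. We give a short proof by induction. We delete one node, extend a circuit walk for the smaller graph so that this node never obstructs it, and correct the node in one last step. Degenerate polyhedra need no separate treatment.
\end{abstract}

\section{Introduction}

Augmentation algorithms improve a feasible solution by moving it along directions from a finite set that depends only on the constraint matrix. For integer programs the Graver basis is such a set \cite{Graver}, and for linear programs the \emph{circuits} are; see \cite{DHL}. The circuits include the directions of all edges of the feasible region, so circuit augmentation generalizes the Simplex method.

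To measure how few steps such an algorithm could hope to take, Borgwardt, Finhold and Hemmecke \cite{BFH15} introduced the \emph{circuit diameter} of a polyhedron. They conjectured that it obeys the Hirsch bound, the number of facets minus the dimension, which is false for the combinatorial diameter \cite{KW,Santos}. Natura \cite{Natura} recently proved the bound $O(m^2\log m)$ for polyhedra in standard form with $m$ equations.

Much better bounds hold for dual transportation polyhedra. For the complete $M{\times}N$ bipartite graph, Balinski \cite{Balinski} showed that the largest possible combinatorial diameter is $(M{-}1)(N{-}1)$. The main theorem of \cite{BFH15} says that the circuit diameter is at most $|V|-2$ for every connected bipartite graph $G=(V,E)$. In \cite{BFH16} the same authors report examples with circuit diameter $|V|-3$. They also show that the bound $|V|-2$ fails for dual network flow polyhedra on general directed graphs, and prove a quadratic bound for those by contracting edges.

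In this paper we give a simpler proof of the bound $|V|-2$. The proof in \cite{BFH15}, the only earlier one we know, is written out for generic polyhedra. It inserts the edges of the spanning tree of the target vertex one by one. For each edge it builds a partition of $V$ by four assignment rules, and then shows by contradiction that the intended inequality is the one that stops the step. We use instead that each variable occurs with only one sign in the inequalities. A deleted node can therefore follow its lowest or its highest neighbor along any walk for the smaller graph, and none of its inequalities ever gets tighter. The only step that has to be constructed changes a single coordinate, and it is evident where that step stops.

Two ideas are taken from \cite{BFH15}: to spend one step on each node, following edges that are tight at the target, and to save a step by starting from an edge that is tight at both vertices. In particular, Lemma~\ref{lem:edge} is theirs; we shorten their alternating path argument to the choice of a maximum. Deleting a variable that occurs with one sign is the trivial case of Fourier--Motzkin elimination \cite[Section~12.2]{Schrijver}. Our contribution is the extension of circuit walks to the deleted node in Lemma~\ref{lem:walk}. The proof does not rely on any of the cited results.

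\section{Circuit distance and circuit diameter}

We recall the definitions from \cite{BFH15}. Let $P=\{\ve z: A\ve z\le\ve b\}$, where $A$ has full column rank. A vector $\ve g\neq\ve 0$ is a \emph{circuit} if there is no $\ve x\neq\ve 0$ with $\supp(A\ve x)\subsetneq\supp(A\ve g)$. The scaling of circuits will play no role.

\begin{definition}
A \emph{circuit walk of length $k$} is a sequence $\ve y^{(0)},\dots,\ve y^{(k)}$ of points of $P$ such that, for $i=0,\dots,k-1$,
\begin{enumerate}
\item $\ve y^{(i+1)}=\ve y^{(i)}+\alpha_i\ve g^{(i)}$ with a circuit $\ve g^{(i)}$ and $\alpha_i>0$, and
\item the step is \emph{maximal}: $\ve y^{(i)}+\alpha\ve g^{(i)}\notin P$ for all $\alpha>\alpha_i$.
\end{enumerate}
The \emph{circuit distance} from $\ve y$ to $\ve w$ is the least length of a circuit walk that starts at $\ve y$ and ends at $\ve w$. The \emph{circuit diameter} of $P$ is the largest circuit distance from one vertex of $P$ to another.
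\end{definition}

Note that we allow a walk to start at any point of $P$. The induction needs this, because deleting a coordinate of a vertex need not give a vertex.

\section{Dual transportation polyhedra}

Let $G=(V,E)$ be a connected bipartite graph with node classes $V_1$ and $V_2$. We always write an edge as $ab$ with $a\in V_1$ and $b\in V_2$. For $\ve c\in\R^E$ and a distinguished node $0$, the \emph{dual transportation polyhedron} is
\[
  P_{G,\ve c}=\{\,\ve u\in\R^V:\ -u_a+u_b\le c_{ab}\text{ for all }ab\in E,\ \ u_0=0\,\}.
\]
We regard it as a polyhedron in the space $\{\ve u:u_0=0\}$. We assume nothing about $\ve c$, and the system may or may not have redundant inequalities. Any node $r$, from either class, can take the role of $0$. Indeed, subtracting $u_r$ from all coordinates is a linear bijection onto $\{\ve u:u_r=0\}$ that preserves every difference $-u_a+u_b$, and hence vertices, circuits and circuit walks.

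An edge is \emph{tight} at $\ve u\in P_{G,\ve c}$ if its inequality holds with equality, and $G(\ve u)$ denotes the graph on $V$ formed by the tight edges. We need two standard facts (cf.\ \cite{Balinski,BFH15}). In both, $\ve 1_S$ is the indicator vector of $S\subseteq V$.

First, \emph{if $\ve u$ is a vertex, then $G(\ve u)$ is connected}. Otherwise some component $S$ misses $0$, and both points $\ve u\pm\varepsilon\ve 1_S$ are feasible for small $\varepsilon>0$.

Second, call $\pm\ve 1_S$ a \emph{cut vector} if $S\neq\emptyset$, $0\notin S$, and both $S$ and $V\setminus S$ induce connected subgraphs of $G$. Then \emph{every cut vector is a circuit}. For if $x_0=0$ and $x_a=x_b$ on all edges within $S$ and within $V\setminus S$, then $\ve x$ is a multiple of $\ve 1_S$.

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:walk}
Let $\ve y,\ve w\in P_{G,\ve c}$ with $G(\ve w)$ connected. Suppose that $\ve y$ and $\ve w$ agree on a set $U\ni 0$ that induces a connected subgraph of $G(\ve w)$. Then there is a circuit walk along cut vectors from $\ve y$ to $\ve w$ of length at most $|V\setminus U|$.
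\end{lemma}

\begin{proof}
We use induction on $|V\setminus U|$. If $U=V$, then $\ve y=\ve w$. Otherwise let $s$ be a node farthest from $U$ in $G(\ve w)$. Shortest paths from the other nodes to $U$ avoid $s$, so $G(\ve w)-s$ is connected, and hence so is $G-s$. By induction, the polyhedron of $G-s$ has a circuit walk along cut vectors, of length at most $|V\setminus U|-1$, from the restriction of $\ve y$ to the restriction of $\ve w$.

Extend each direction $\ve g$ of this walk to $s$ by setting
\[
  g_s=\begin{cases}
    \min\{\,g_a: as\in E\,\} & \text{if } s\in V_2,\\
    \max\{\,g_b: sb\in E\,\} & \text{if } s\in V_1.
  \end{cases}
\]
This adds $s$ to a side of the cut on which it has a neighbor, so the result is a cut vector of $G$. Starting at $\ve y$, follow the extended directions with the same step lengths as before. No inequality at $s$ becomes violated, since $-g_a+g_b\le 0$ for every edge $ab$ containing $s$. The other inequalities are those of $G-s$, so they stay satisfied and still make every step maximal. We thus obtain a circuit walk in $P_{G,\ve c}$ from $\ve y$ to a point $\ve z$ that agrees with $\ve w$ except possibly at $s$.

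If $\ve z\neq\ve w$, we step from $\ve z$ to $\ve w$. The direction $\pm\ve 1_{\{s\}}$ is a cut vector because $G-s$ is connected. Some edge at $s$ is tight at $\ve w$. It is not tight at $\ve z$, since $z_s\neq w_s$, so its inequality is violated beyond $\ve w$. Hence this last step is maximal. \qed
\end{proof}

With $U=\{0\}$, the lemma leads from any feasible point to any vertex in at most $|V|-1$ steps. To save one more step, we use the following observation of \cite{BFH15}.

\begin{lemma}\label{lem:edge}
If $|V|\ge2$, then for any two vertices $\ve u,\ve w$ of $P_{G,\ve c}$ some edge is tight at both.
\end{lemma}

\begin{proof}
Put $\ve d=\ve u-\ve w$. By feasibility, $d_a\le d_b$ if $ab$ is tight at $\ve u$, and $d_a\ge d_b$ if $ab$ is tight at $\ve w$. Let $r$ be a node at which $\ve d$ is largest. Choose an edge at $r$ from $G(\ve u)$ if $r\in V_1$, and from $G(\ve w)$ if $r\in V_2$. In either case its other end $t$ satisfies $d_t\ge d_r$. Thus $d_t=d_r$, and the edge is tight at both vertices. \qed
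\end{proof}

Together the two lemmas give the main theorem of \cite{BFH15}.

\begin{theorem}
For every connected bipartite graph $G=(V,E)$ with $|V|\ge 2$ and every $\ve c\in\R^E$, the circuit diameter of $P_{G,\ve c}$ is at most $|V|-2$.
\end{theorem}

\begin{proof}
Let $\ve u$ and $\ve w$ be vertices. By Lemma~\ref{lem:edge}, some edge $ab$ is tight at both. Take $a$ as the node $0$. Then $u_a=w_a=0$ and $u_b=w_b=c_{ab}$, so Lemma~\ref{lem:walk} with $U=\{a,b\}$ gives a circuit walk from $\ve u$ to $\ve w$ of length at most $|V|-2$. \qed
\end{proof}

\end{document}
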